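\documentclass[12pt]{article}
\usepackage[a4paper,scale=.72,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Criticality in Confetti Percolation\\ via Independent Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof that the critical parameters of the two colours in planar confetti percolation add up to $1$, for arbitrary bounded size distributions. In particular, the critical parameter is $1/2$ when the two distributions agree. A cluster which may grow through several independent copies of the model crosses long rectangles easily, and we show that one copy can be dispensed with at the price of a small increase of the parameter. No influence inequality, differential inequality, Russo--Seymour--Welsh theorem or uniqueness theorem is used.
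\end{abstract}

\section{Introduction}

Confetti percolation, proposed by Benjamini and Schramm (1998), concerns the picture formed when red and blue leaves fall at random on the plane. For $\lambda\in[0,1]$ and positive random variables $\rho$ and $\beta$, the model is built as follows.
\begin{itemize}
\item[(i)] Take a Poisson process of intensity $1$ on $\R^2\times(0,\infty)$. A point $(x,t)$ of the process is the \emph{centre} and the \emph{height} of a leaf.
\item[(ii)] Independently, each leaf is red with probability $\lambda$ and blue otherwise.
\item[(iii)] Each leaf is a closed square parallel to the axes. Its side is an independent copy of $\rho$ if it is red, and of $\beta$ if it is blue.
\end{itemize}
Every point of $\R^2$ receives the colour of the lowest leaf covering it. We write $\P_\lambda$ for the law of the configuration of leaves, and $C^{\rm red}({\bf 0})$ and $C^{\rm blue}({\bf 0})$ for the components of the origin in the red and blue sets. Let
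\[
\theta(\lambda):=\P_\lambda\big(\diam C^{\rm red}({\bf 0})=\infty\big),
\qquad
\lambda_c(\rho,\beta):=\inf\{\lambda:\theta(\lambda)>0\}.
\]

For leaves of one fixed size, Benjamini and Schramm predicted the critical value $1/2$. This was established for squares by Hirsch (2015) and for discs by M\"uller (2017), both building on the sharp threshold approach of Bollob\'as and Riordan (2006a). Ahlberg, Tassion and Teixeira (2018) treated random sizes by combining Russo--Seymour--Welsh (RSW) theory with the analysis of Boolean functions. Ghosh and Roy (2018) used instead the inequality of O'Donnell, Saks, Schramm and Servedio (2005), known as OSSS, in the manner of Duminil-Copin, Raoufi and Tassion (2019). Their proof passes through a discretisation, Russo's formula and a system of differential inequalities. Last, Peccati and Yogeshwaran (2023) removed the discretisation by developing an OSSS inequality for Poisson processes.

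\begin{assumption}
There is a constant $R$ such that $0<\rho,\beta\le R$.
\end{assumption}

Our purpose is to give a simpler proof of the following result, which is Theorem~1.1 of Ghosh and Roy (2018).

\begin{theorem}\label{th:dual}
For all bounded positive random variables $\rho$ and $\beta$,
\[
\lambda_c(\rho,\beta)+\lambda_c(\beta,\rho)=1.
\]
Hence $\lambda_c(\rho,\beta)=1/2$ if $\rho$ and $\beta$ have the same law.
\end{theorem}

Let $h_\lambda(a,b)$ be the $\P_\lambda$-probability of a red horizontal crossing of $[0,a]\times[0,b]$, that is, of a red path in this rectangle joining its left and right sides. Both inequalities contained in Theorem~\ref{th:dual} come from one proposition, which also gives exponential decay throughout the subcritical phase (Remark~\ref{rem:exp}).

\begin{prop}\label{prop:main}
Let $0<\lambda<\lambda'<1$, and suppose that $h_\lambda(n,n)\ge1/2$ for infinitely many $n\in\N$. Then $\theta(\lambda')>0$, and $\diam C^{\rm blue}({\bf 0})$ has an exponential tail under $\P_{\lambda'}$.
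\end{prop}

To prove it, we grow a red cluster in one configuration, continue growing it in a second, independent one, and so on. Since each step uses fresh randomness, a fixed number of copies suffices to cross a long rectangle with high probability (Lemma~\ref{lem:relay}). We then remove the copies one at a time, raising $\lambda$ slightly at each removal (Lemma~\ref{lem:remove}). A removal costs a constant factor in probability, and this is good enough to produce red circuits at infinitely many scales. Once there are such circuits, a removal costs almost nothing. Thus one lemma, used twice, does the work of both the RSW theorem and the sharp threshold theorem. Beyond basic probability and plane topology, we quote only the FKG inequality.

Several ingredients are classical. The reflection in Lemma~\ref{lem:relay} goes back to Russo (1978) and Seymour and Welsh (1978), and our use of it is closest to Bollob\'as and Riordan (2006b). Turning one contact into many by means of concentric circuits is the idea of Kesten (1980). Joining explored clusters by raising the parameter is the sprinkling method of Aizenman et al.\ (1983) and Grimmett and Marstrand (1990); see Diskin et al.\ (2026) for a recent use. Lemma~\ref{lem:remove} is also related to the gluing lemmas of Duminil-Copin, Sidoravicius and Tassion (2016) and Newman, Tassion and Wu (2017), and splicing independent configurations along an exploration is familiar from the proof of OSSS. What we have not found elsewhere is the reduction of the whole problem to crossings by independent copies.

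The argument is planar. It does not give the linear lower bound on $\theta$ which the OSSS method provides, nor the results of Ahlberg, Tassion and Teixeira on unbounded leaves and on the critical point itself. These are not part of Theorem~\ref{th:dual}.

Section~\ref{sec:aux} collects basic properties of the model, Section~\ref{sec:proof} contains the proof, and the appendix proves the usual finite-size criterion.

\section{Auxiliary results}\label{sec:aux}

From now on $0<\lambda<1$. After the change of variables $(x,t)\mapsto(x/R,R^2t)$ we may take $R=1$. Paths are polygonal, rectangles are closed and parallel to the axes, and distances and diameters are measured in the supremum norm. For $S\subseteq\R^2$, put
\[
\Lambda_r:=[-r,r]^2,\qquad S^{(r)}:=\{y:d(y,S)\le r\},\qquad Z(S):=S^{(1)}\cap\Z^2 .
\]
The red and the blue leaves form independent marked Poisson processes of intensities $\lambda$ and $1-\lambda$. Their law is invariant under translations and under the symmetries of a square.

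\medskip\noindent{\bf Locality.}
For a site $z\in\Z^2$, the \emph{column} $\omega_z$ of a configuration $\omega$ consists of the leaves centred in $Q_z:=z+[-\frac12,\frac12)^2$. The columns are i.i.d., and the colouring of $S$ depends only on the columns at $Z(S)$. So sets at mutual distances greater than $2$ are coloured independently.

\medskip\noindent{\bf Covering.}
Choose $q\in\N$ such that $\rho>1/q$ with positive probability. A leaf of side greater than $1/q$ covers every square of side $1/(2q)$ containing its centre. Hence, at any positive intensity, the red leaves of $\omega_z$ below height $1$ cover $Q_z$ with positive probability, and almost surely those below some finite height do. Consequently only finitely many leaves matter in a given rectangle. Their sides, extended to lines, cut it into a finite grid in which every open face, open edge and vertex has a single colour.

\medskip\noindent{\bf Duality.}
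Almost surely, every rectangle has a red horizontal crossing or a blue vertical crossing. This is the Hex lemma for a triangulation with two-coloured vertices, applied to the barycentric subdivision of the above grid; an edge of that subdivision whose ends have the same colour is entirely of that colour. A horizontal and a vertical crossing always meet, so the two alternatives exclude each other.

\medskip\noindent{\bf FKG inequality} (Last and Penrose (2018), Theorem 20.4).
\textit{If two events $G$ and $G'$ are preserved by adding red leaves and by deleting blue leaves, then $\P_\lambda(G\cap G')\ge\P_\lambda(G)\P_\lambda(G')$.}

\medskip
The next statement is the standard finite-size criterion, proved in the appendix.

\begin{prop}\label{prop:fs}
There is a constant $\kappa\in(0,1)$ such that, if $h_\lambda(3N,N)\ge1-\kappa$ for some $N\ge3$, then $\theta(\lambda)>0$ and $\diam C^{\rm blue}({\bf 0})$ has an exponential tail under $\P_\lambda$.
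\end{prop}

We also need to know that raising $\lambda$ paints red patches at independent places.

\begin{lemma}\label{lem:sprinkle}
Let $0<\lambda<\lambda'<1$ and let $\omega$ have law $\P_\lambda$. Using extra randomness independent of $\omega$, one can construct a configuration $\omega'$ of law $\P_{\lambda'}$ and a set of \emph{marked} sites such that
\begin{itemize}
\item[(i)] every point which is red in $\omega$ is red in $\omega'$;
\item[(ii)] if all sites of $Z(S)$ are marked, then $S$ is red in $\omega'$;
\item[(iii)] the marks depend only on the extra randomness, and the sites are marked independently with a probability $\delta=\delta(\lambda,\lambda')>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b=1-\lambda$ and $b'=1-\lambda'$. In each column, the gaps between the successive heights of the blue leaves, starting from height $0$, are independent exponential variables of rate $b$. Lengthen each gap by an independent amount, which is $0$ with probability $b'/b$ and is otherwise exponential of rate $b'$. The new gaps are exponential of rate $b'$, as their Laplace transform is
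\[
\frac{b}{b+s}\left(\frac{b'}{b}+\Big(1-\frac{b'}{b}\Big)\frac{b'}{b'+s}\right)=\frac{b'}{b'+s}.
\]
Add also an independent process of red leaves of intensity $\lambda'-\lambda$. The resulting configuration $\omega'$ has law $\P_{\lambda'}$. We have only raised blue leaves and added red ones, so (i) holds.

Mark $z$ if, in its column, the first gap was lengthened by more than $1$ and the added red leaves below height $1$ cover $Q_z$. Then (iii) holds. If all of $Z(S)$ is marked, then below height $1$ each point of $S$ is covered by a red leaf of $\omega'$ and by no blue one. This is (ii).
\end{proof}

\section{Proof of Theorem~\ref{th:dual}}\label{sec:proof}

By a \emph{region} we mean a non-empty connected set which is a finite union of products of bounded intervals (open, closed or half-open, possibly single points). Regions are path-connected. For a region $A$ in a rectangle $D$, let $C_D(A,\omega)$ be the union of $A$ and all paths in $D$ which meet $A$ and are red in $\omega$. This is again a region.

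\begin{defn}
Let $A,B$ be regions in a rectangle $D$, and let $\omega^1,\omega^2,\ldots$ be independent configurations of law $\P_\lambda$. Put
\[
\Gamma_0:=A,\qquad \Gamma_j:=C_D(\Gamma_{j-1},\omega^j),\qquad
F_k(\lambda;A,B,D):=\P(\Gamma_k\cap B\neq\emptyset).
\]
\end{defn}

For disjoint $A$ and $B$, the number $F_1$ is just the probability that a red path in $D$ joins them. Each $F_k$ is non-decreasing in $A$ and $D$ and, by Lemma~\ref{lem:sprinkle}(i), in $\lambda$.

We say that $\lambda$ \emph{has circuits} if, $\P_\lambda$-almost surely, every bounded set is surrounded by a red circuit. By Lemma~\ref{lem:sprinkle}(i), all larger parameters then have circuits too. Finally, let
\[
A_n:=[-n,0]\times[0,n],\qquad B_n:=[4n,5n]\times[0,n],\qquad D_n:=[-n,5n]\times[0,n].
\]
Proposition~\ref{prop:main} rests on two lemmas.

\begin{lemma}\label{lem:relay}
If $h_\lambda(n,n)\ge1/2$, then $F_{16\ell}(\lambda;A_n,B_n,D_n)\ge1-8(7/8)^\ell$ for all $\ell\in\N$.
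\end{lemma}

\begin{lemma}\label{lem:remove}
Let $0<\lambda<\lambda'<1$.
\begin{itemize}
\item[(a)] There are $c,L>0$ such that, for every $k\ge1$, every rectangle $D$ and all regions $A,B\subseteq D$ of diameter greater than $2L$,
\begin{equation}\label{eq:remove}
F_k\big(\lambda';A,B,D^{(L)}\big)\ \ge\ c\,F_{k+1}(\lambda;A,B,D).
\end{equation}
\item[(b)] If $\lambda$ has circuits, then (a) holds for every $c\in(0,1)$, with $L$ depending on $c$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main} using Lemmas~\ref{lem:relay} and~\ref{lem:remove}]
Call $n$ \emph{good} if $h_\lambda(n,n)\ge1/2$. By Lemma~\ref{lem:relay} we can fix $k\ge2$ such that $F_k(\lambda;A_n,B_n,D_n)\ge1-\kappa/2$ for all good $n$.

Let $\lambda\le s<t<1$. Divide $[s,t]$ into $k-1$ equal intervals and apply Lemma~\ref{lem:remove} to each in turn. Let $c$ be the product of the $k-1$ factors and $L$ the sum of the $k-1$ lengths so obtained; neither depends on $n$. For all large good $n$,
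\[
F_1\big(t;A_n,B_n,D_n^{(L)}\big)\ \ge\ c\,F_k(s;A_n,B_n,D_n)\ \ge\ c\,(1-\kappa/2).
\]
A path from $A_n$ to $B_n$ in $D_n^{(L)}$ contains a horizontal crossing of $[0,4n]\times[-L,n+L]$. Put $N=n+2L$. Since $3N\le4n$ for large $n$, we obtain
\begin{equation}\label{eq:cross}
h_t(3N,N)\ge c\,(1-\kappa/2)\qquad\text{for arbitrarily large }N.
\end{equation}

Let $\mu=(\lambda+\lambda')/2$, and first take $(s,t)=(\lambda,\mu)$. The annulus between $\Lambda_{N/2}$ and $\Lambda_{3N/2}$ is the union of four rectangles with sides $3N$ and $N$. If each has a lengthwise red crossing, the annulus contains a red circuit around its hole. By the FKG inequality this has probability at least $h_\mu(3N,N)^4$. Along a sufficiently sparse sequence of the values of $N$ in \eqref{eq:cross} these events are independent, so almost surely infinitely many of them occur. Thus $\mu$ has circuits.

Now take $(s,t)=(\mu,\lambda')$. Part (b) of Lemma~\ref{lem:remove} applies to each of the $k-1$ intervals, so we can arrange that $c\ge1-\kappa/2$. Then \eqref{eq:cross} gives $h_{\lambda'}(3N,N)\ge1-\kappa$ for some $N\ge3$, and Proposition~\ref{prop:fs} applies.
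\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:relay}]
Condition on $\omega^1,\ldots,\omega^j$, and suppose that $\Gamma_j$ meets the line $x_1=a$, where $0\le a\le7n/2$. Let $S=[a-n/2,a+n/2]\times[0,n]$. As $\Gamma_j$ is a region in $D_n$ containing $A_n$, it contains a horizontal crossing $\gamma$ of the left half of $S$. Together with its mirror image $\bar\gamma$ in the line $x_1=a$, it forms a horizontal crossing of $S$. So every vertical crossing of $S$ meets $\gamma$ or $\bar\gamma$.

By symmetry, with probability at least $1/4$ the configuration $\omega^{j+1}$ has a red vertical crossing of $S$ which meets $\gamma$. Independently, with probability at least $1/2$, the configuration $\omega^{j+2}$ has a red horizontal crossing of $S$. If both exist they meet, and $\Gamma_{j+2}$ reaches the line $x_1=a+n/2$.

Thus each pair of steps gives an advance of $n/2$ with conditional probability at least $1/8$, and a block of $2\ell$ steps fails to give it with probability at most $(7/8)^\ell$. Eight advances lead from $A_n$ to $B_n$.
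\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
It suffices to treat $k=1$. Indeed, that case applies with $\Gamma_{k-1}\supseteq A$ in place of $A$, and then monotonicity gives
\begin{align*}
c\,F_{k+1}(\lambda;A,B,D)&=c\,\E\big[F_2(\lambda;\Gamma_{k-1},B,D)\big]\\
&\le\E\big[F_1(\lambda';\Gamma_{k-1},B,D^{(L)})\big]\le F_k\big(\lambda';A,B,D^{(L)}\big).
\end{align*}
Let $\omega^1,\omega^2,\omega^3$ be independent, of law $\P_\lambda$.

\medskip\noindent\textit{Step 1. Exploration.}
The set $C_D(A,\omega^1)$ can be found by revealing one column at a time. Let $E$ be the set of sites revealed so far, initially empty. Let $K$ be the union of $A$ and all red paths $\gamma$ in $D$ which meet $A$ and satisfy $Z(\gamma)\subseteq E$. As long as $Z(K)\setminus E$ is non-empty, reveal its first site in a fixed order.

At all times $K$ is a region determined by the revealed columns, and $E\subseteq Z(K)$. The process ends after finitely many steps with $E=Z(K)$, and then $K=C_D(A,\omega^1)$. To see this, note that the open set $\{y:Z(\{y\})\subseteq E\}$ then contains the closure of $K$, so a red path in $D$ starting from $A$ cannot have a first point outside this open set. Write $E_1$ and $K_1$ for the final sets.

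Next explore $C_D(B,\omega^2)$ in the same way, but halt if the site about to be revealed belongs to $E_1$. In that case we say that there is a \emph{collision}, and call the site $x$. Let $E_2$ and $K_2$ be the current sets when this second exploration halts or ends. Then $E_1\cap E_2=\emptyset$ and, if there is a collision,
\begin{equation}\label{eq:near}
d(x,K_1)\le1\qquad\text{and}\qquad d(x,K_2)\le1 .
\end{equation}
If $\Gamma_2$ meets $B$, then $C_D(B,\omega^2)$ meets $K_1$, so the complete second exploration would reveal a site of $E_1$. Hence
\begin{equation}\label{eq:collision}
\P(\text{collision})\ge F_2(\lambda;A,B,D).
\end{equation}

\noindent\textit{Step 2. Splicing.}
Let $\omega$ have the columns of $\omega^1$ on $E_1$, those of $\omega^2$ on $E_2$, and those of $\omega^3$ elsewhere. Then $\omega$ has law $\P_\lambda$. Indeed, we have filled in distinct sites one after another, choosing each in the light of the columns already seen and giving it a fresh independent column, and have then given fresh columns to all remaining sites.

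Construct $\omega'$ from $\omega$ by Lemma~\ref{lem:sprinkle}, with marks independent of $\omega^1,\omega^2,\omega^3$. The red paths which make up $K_1$ and $K_2$ depend only on the columns at $E_1$ and $E_2$ respectively, so they are red in $\omega$, and hence in $\omega'$. Therefore, on the event
\[
J:=\{\text{some path in $D^{(L)}$ which is red in $\omega'$ meets both $K_1$ and $K_2$}\},
\]
a red path of $\omega'$ joins $A$ to $B$ in $D^{(L)}$. Thus $F_1(\lambda';A,B,D^{(L)})\ge\P(J)$. By \eqref{eq:collision}, it is enough to show that $\P(J\mid\omega^1,\omega^2)\ge c$ whenever there is a collision. Fix such $\omega^1$ and $\omega^2$.

\medskip\noindent\textit{Step 3. Proof of (a).}
By \eqref{eq:near}, the square $x+\Lambda_2$ meets $K_1$ and $K_2$ and lies in $D^{(3)}$. It is red in $\omega'$ if the $49$ sites of $x+\Lambda_3$ are marked. So we may take $L=3$ and $c=\delta^{49}$.

\medskip\noindent\textit{Step 4. Proof of (b).}
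Given $c\in(0,1)$, choose $m$ with $1-(1-\delta^{162})^m\ge\sqrt c$. Since $\lambda$ has circuits, we can choose $L$ so that, with $\P_\lambda$-probability at least $\sqrt c$, the square $\Lambda_{L-4}$ contains $m$ red circuits which surround $\Lambda_2$ and are at mutual distances greater than $8$. As $\omega^3$ is independent of $\omega^1$ and $\omega^2$, it has the same property around $x$ with conditional probability at least $\sqrt c$. Fix such an $\omega^3$, and let $\sigma$ be one of its $m$ circuits.

Each region $K_i$ meets $x+\Lambda_2$ and has diameter greater than $2L$, so it meets $\sigma$. Travel along $\sigma$ from a point of $K_1$ until the first point $v$ of the closed set $K_2^{(2)}$. Let $u$ be the last point of $K_1^{(2)}$ on this journey; possibly $u=v$. A point $y$ strictly between $u$ and $v$ is at distance greater than $2$ from $K_1\cup K_2$. Since $E_i\subseteq Z(K_i)$, the set $Z(\{y\})$ misses $E_1\cup E_2$. So $y$ has the same colour in $\omega$ as in $\omega^3$, namely red.

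The squares $u+\Lambda_3$ and $v+\Lambda_3$ meet $K_1$ and $K_2$ respectively, and they and $\sigma$ lie in $D^{(L)}$. Hence $J$ occurs if both squares are red in $\omega'$, and for this it suffices that all sites within distance $4$ of $u$ or $v$ are marked. There are at most $2\cdot9^2=162$ such sites, and the $m$ circuits give disjoint sets of sites. Therefore
\[
\P(J\mid\omega^1,\omega^2)\ge\sqrt c\,\big(1-(1-\delta^{162})^m\big)\ge c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
Exchanging the colours replaces $(\lambda,\rho,\beta)$ by $(1-\lambda,\beta,\rho)$. So we must show that $\lambda_c:=\lambda_c(\rho,\beta)$ is equal to
\[
\lambda^*:=1-\lambda_c(\beta,\rho)=\sup\big\{\lambda:\P_\lambda(\diam C^{\rm blue}({\bf 0})=\infty)>0\big\}.
\]
Let $\lambda\in(0,1)$. By duality and symmetry, for every $n$ one of the colours crosses $[0,n]^2$ horizontally with $\P_\lambda$-probability at least $1/2$. One colour does so for infinitely many $n$. If red does, then by Proposition~\ref{prop:main} red percolates and blue does not at every larger parameter, so $\lambda_c,\lambda^*\le\lambda$. If blue does, then the same proposition with the colours exchanged gives $\lambda_c,\lambda^*\ge\lambda$. Hence no $\lambda$ lies strictly between $\lambda_c$ and $\lambda^*$, and they are equal.
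\end{proof}

\begin{remark}\label{rem:exp}
Let $0<\lambda'<\lambda_c$ and pick $\lambda\in(\lambda',\lambda_c)$. In the last proof the colour must then be blue. So Proposition~\ref{prop:main}, with the colours exchanged, shows that $\diam C^{\rm red}({\bf 0})$ has an exponential tail under $\P_{\lambda'}$.
\end{remark}

\section{Appendix}

The following is the usual block argument; compare Kesten (1982) and the proofs of Proposition~2.1 and Corollary~2.1 in Ghosh and Roy (2018).

\begin{proof}[Proof of Proposition~\ref{prop:fs}]
Take $\kappa=16^{-49}/4$. For $z\in\Z^2$ let $T_z=Nz+[0,N]^2$, and call $z$ \emph{bad} if a blue path joins $T_z$ to the boundary of $T_z^{(N)}$. Such a path crosses, the short way, one of the four rectangles with sides $3N$ and $N$ around $T_z$, and so excludes a lengthwise red crossing of it. Thus $z$ is bad with probability at most $4\kappa$. Sites at mutual distances at least $4$ are bad independently, and any $k$ sites include at least $k/49$ such sites.

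Let $k\ge3$, and suppose that a blue path from $T_0$ leaves $T_0^{(kN)}$. Its diameter exceeds $3N$, so $z$ is bad whenever the path meets $T_z$. Hence there is a self-avoiding path of $k$ steps from $0$ in $\Z^2$, diagonal steps allowed, all of whose sites are bad. It follows that
\begin{equation}\label{eq:peierls}
\P_\lambda\big(\text{a blue path from $T_0$ leaves $T_0^{(kN)}$}\big)\le8^k(4\kappa)^{k/49}=2^{-k},
\end{equation}
which gives the exponential tail.

For $j\ge3$, let $W_j$ be $[0,2^{j+1}N]\times[0,2^jN]$ if $j$ is even and $[0,2^jN]\times[0,2^{j+1}N]$ if $j$ is odd. Apply \eqref{eq:peierls} with $k=2^j-2$ to the $2^{j+1}$ squares $T_z$ along a long side of $W_j$. This shows that blue crosses $W_j$ the short way with probability at most $2^{j+3-2^j}$. By the Borel--Cantelli lemma and duality, almost surely all but finitely many $W_j$ have a lengthwise red crossing. Consecutive crossings meet, so there is an unbounded red component.

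The lowest leaf covering a point $y$ is also the lowest at all of its points close enough to $y$, so every red component contains a rational point. Therefore some rational point lies in an unbounded red component with positive probability, and $\theta(\lambda)>0$ by translation invariance.
\end{proof}

\end{document}
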